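# Failure of the Hamilton–Jacobi–Bellman Equation for Degenerate Controlled Diffusions with $C^{1,\alpha}$ Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\alpha<1$ we construct a control problem with finitely many constant diffusion matrices and $C^{1,\alpha}$ costs whose value function violates the Bellman equation on a set of nearly full measure. The running cost does not depend on the control, and the value function is itself $C^{1,\alpha}$. Thus the $C^{1,1}$ hypothesis under which Krylov and Lions established the degenerate Bellman equation is optimal in the Hölder scale, if the dimension is unrestricted. It follows that, under the usual Lipschitz assumptions, the value function need not solve Peng's backward stochastic Bellman equation in a Sobolev sense, in the sense of measures, or almost everywhere. As an application, we obtain a set of nearly full measure in which optimal trajectories spend no time, wherever they start.

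## 1. Introduction

Fix $T>0$ and a $d'$-dimensional Wiener process $W$, with augmented natural filtration $(\mathscr F_t)$. Let $\mathcal A$ be a finite set and let $\sigma^a$, $a\in\mathcal A$, be $d\times d'$ matrices. A control is a predictable $\mathcal A$-valued process. The state and the value function are
$$
X_s=x+\int_t^s\sigma^{a_r}\,dW_r,\qquad
V(t,x)=\operatorname*{ess\,inf}_{a_\cdot}\ \mathbb E\Big[\int_t^Tf(s,X_s)\,ds+g(X_T)\,\Big|\,\mathscr F_t\Big],\tag{1.1}
$$
where $f$ and $g$ may be random. Dynamic programming leads formally to the backward stochastic partial differential equation (BSPDE)
$$
-dV=\min_{a\in\mathcal A}\Big\{\tfrac12\sigma^{a,ik}\sigma^{a,jk}V_{x^ix^j}+\sigma^{a,ik}q^k_{x^i}+f\Big\}dt-q^k\,dW^k_t,\qquad V(T)=g.\tag{1.2}
$$

For a single control, (1.2) is a linear degenerate BSPDE. After the work of Zhou [18] and Ma and Yong [11], such equations were solved in Sobolev spaces, with general variable coefficients, by Du, Tang and Zhang [4]. Their theorem needs only **one** spatial derivative of $f$ and $g$.

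The nonlinear equation was introduced by Peng [13], who solved a class of cases with uncontrolled diffusion and later posed the general case as an open problem [14]. Qiu [15] constructed weak solutions for a special fully nonlinear class. Li, Tang and Ye [8] obtained Schauder solutions in the super-parabolic case with uncontrolled diffusion. Recently Qiu [16] characterized $V$ as the unique viscosity solution under very general assumptions. That characterization does not say whether $V$ and its martingale integrand satisfy (1.2).

This question already arises for deterministic data, when $q=0$. For each $a$, the distribution
$$
\mu^a=V_t+\tfrac12\sigma^{a,ik}\sigma^{a,jk}V_{x^ix^j}+f
$$
is a nonnegative measure. The Bellman equation therefore has a meaning without any smoothness: the greatest lower bound of the measures $\mu^a$ should vanish. Krylov [7] proved this without nondegeneracy for twice differentiable data; see also Lions [9]. These results rest on the semiconcavity of $V$, which follows from $C^{1,1}$ bounds on the data. Lipschitz data suffice for linear equations, for first order equations and for uniformly elliptic Bellman equations, so one might expect the second derivative to be superfluous.

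We show that no exponent below $C^{1,1}$ suffices. For every $\alpha<1$ there are $C^{1,\alpha}$ costs for which **all** the measures $\mu^a$ have density $1$ on a common set of nearly full measure. In particular, the linear theory of [4] has no counterpart for the value function (1.1) under the same regularity of the costs. We know of no earlier published example of this kind. The recent examples of Tran and Yu [17] are of a different nature: they concern first order equations and solutions that are not Lipschitz.

The idea is as follows. Some controls move a group of variables, and the other controls freeze it. A solution can then have very thin wells in these variables. Inside the wells the controls of the previous stage remain optimal. Outside them it is optimal to search for a well, and the search randomizes a phase, so that the previous controls become strictly suboptimal. We repeat this at finer and finer scales, using the groups of variables cyclically. In the limit no control is optimal on most of the space.

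The use of many obstacles of small capacity recalls Cioranescu and Murat [2]. The iteration is in the spirit of convex integration [12], and one step is an elementary Lusin-type modification of the kind studied by Alberti [1].

Section 2 states the main result, Theorem 2.1. Section 3 derives it from two lemmas. Section 4 gives an application to optimal trajectories. The two lemmas are proved in Sections 5 and 6.

## 2. Preliminaries and the main result

We use the following notation.

- $\mathbb T=\mathbb R/\mathbb Z$. Functions and sets on $\mathbb T^d$ are identified with periodic ones on $\mathbb R^d$.
- $\|\cdot\|$ is the supremum norm, and $\nabla^2$ is the Hessian.
- $\Pi^a$, $a\in\mathcal A$, are orthogonal projections onto coordinate subspaces, with $\sum_a\Pi^a\ge I$. We put
$$L^aw=\operatorname{tr}(\Pi^a\nabla^2w),\qquad \mathcal Hw=\max_{a}L^aw .$$

We need three standard facts.

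**(F1)** For $\beta>0$ and $\phi\in C(\mathbb T^d)$, the equation $\mathcal Hw-\beta w=\phi$ has a unique viscosity solution. It equals $\sup_{a_\cdot}\mathbb E\int_0^\infty -e^{-\beta s}\phi(X_s)\,ds$, with $\sigma^a=\sqrt2\,\Pi^a$. Comparison holds on the torus and on balls, and viscosity solutions are stable under uniform limits. For continuous periodic deterministic costs, (1.1) is the unique periodic viscosity solution of (1.2) with $q=0$. See [3, 5].

**(F2)** A $C^{1,1}$ function solves these stationary equations in the viscosity sense if and only if it solves them a.e. [10].

**(F3)** For continuous $w$ and $\phi$, the inequality $L^aw\le\phi$ holds in the viscosity sense if and only if it holds in distributions [6].

If $\phi\in C^{1,1}$, the formula in (F1) gives $\nabla^2w\ge-\beta^{-1}\|\nabla^2\phi\|I$. Every coordinate occurs in some $L^a$, so (F3) gives an upper bound as well. Hence
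$$
\|\nabla^2w\|\le C(d)\big(\beta^{-1}\|\nabla^2\phi\|+\|\beta w+\phi\|\big).\tag{2.1}
$$

**Definition 2.1.** Suppose that $dV=h\,dt+q^k\,dW^k$ in the sense of distributions in $x$. Let $\mu^a$ be $h$ plus the expression in braces in (1.2). We say that $V$ *satisfies (1.2) almost everywhere* if, for a.e. $(\omega,t)$, the $\mu^a$ are measures in $x$ and the minimum of the densities of their absolutely continuous parts vanishes a.e.

This requirement ignores singular parts. It is met by classical solutions, by strong Sobolev solutions and by solutions in the lattice of measures.

**Theorem 2.1.** *For every $\alpha\in(0,1)$ there are a dimension $d$ and a finite family $(\Pi^a)$ with the following property. For every $\varepsilon>0$ there exist $w,f\in C^{1,\alpha}(\mathbb T^d)$ and a closed set $E\subset\mathbb T^d$ with $|E|>1-\varepsilon$ such that:*

1. *$w$ is a viscosity solution of $\max_aL^aw=f$ on $\mathbb T^d$;*
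2. *$f=1$ on $E$;*
3. *every $L^aw$ is a signed measure whose absolutely continuous part vanishes on $E$.*

The proof is given in Section 3. We first record two consequences.

**Corollary 2.2.** *Take $\sigma^a=\sqrt2\,\Pi^a$, running cost $f$ and terminal cost $g=-w$. Then $V(t,x)=-w(x)$, and every $\mu^a$ has density $1$ a.e. on $(0,T)\times E$. Thus $V$ does not satisfy the Bellman equation almost everywhere.*

*Proof.* By (F1), $V=-w$. Hence $\mu^a=f-L^aw$. ∎

With random costs, the failure occurs even when the state is a standard Brownian motion under every control.

**Corollary 2.3.** *There are orthogonal matrices $\sigma^a$ and adapted costs $\tilde f,\tilde g$, bounded in $C^{1,\alpha}$ uniformly in $(\omega,t)$, whose value function does not satisfy*
$$
-dV=\Big[\tfrac12\Delta V+\min_a\sigma^{a,ik}q^k_{x^i}+\tilde f\Big]dt-q^k\,dW^k_t
$$
*almost everywhere. The set of failure has measure greater than $1-\varepsilon$ in $\mathbb T^d$ for a.e. $(\omega,t)$.*

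*Proof.* Put $\sigma^a=2\Pi^a-I$ and $Y(t,x)=(x+W_t)/\sqrt2$. Let $\tilde f=f(Y)$ and $\tilde g=-w(Y(T,\cdot))$. Since $dY(s,X_s)=\sqrt2\,\Pi^{a_s}dW_s$, Corollary 2.2 gives $V=-w(Y)$.

Itô's formula, applied against a test function, yields
$$q=-\nabla w(Y)/\sqrt2,\qquad h=-\tfrac14(\Delta w)(Y).$$
Also $\frac12\Delta V=-\frac14(\Delta w)(Y)$ and $\sigma^{a,ik}q^k_{x^i}=(\frac12\Delta w-L^aw)(Y)$. Therefore $\mu^a=(f-L^aw)(Y)$. ∎

**Remark 2.1.** The range $\alpha<1$ is optimal. If $f,g\in C^{1,1}$ in the setting of Corollary 2.2, then $V$ is semiconcave in $x$ and Lipschitz in $t$. The argument for (2.1) then bounds $\nabla^2V$, and the equation holds a.e., in agreement with [7, 9].

**Remark 2.2.** Our dimension is $O\big(\frac1{1-\alpha}\log\frac2{1-\alpha}\big)$. We do not know whether a single dimension serves for all $\alpha<1$. The examples are not super-parabolic, and we make no claim about that case.

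## 3. Proof of Theorem 2.1

### 3.1. Two lemmas

The first lemma concerns an obstacle problem on a rectangular torus. Given operators $L^a$ as above and constants $c^a\in[0,1]$, call a continuous function $U$ *admissible* if $L^aU\le c^a$ in distributions for all $a$.

**Lemma 3.1.** *Every $\Phi\in C^{1,1}$ has a least admissible majorant $U$, with the following properties.*

(i) *$\|\nabla^2U\|\le C(1+\|\nabla^2\Phi\|)$, where $C$ depends only on the dimension.*

(ii) *At a.e. point, either $L^aU=c^a$ for some $a$, or $\nabla^2U=\nabla^2\Phi$.*

(iii) *Let $x$ be one of the coordinates, let $\tau>0$, and let $G$ be admissible. If $\Phi-\tau\Phi_{xx}\le G$ a.e., then $U-\tau U_{xx}\le G$ a.e.*

We next fix the scales and the operators. Choose integers $M$ and $m$ with
$$M(1-\alpha)\ge440,\qquad (1+9/M)^m\ge6M.$$
Let $k_0\ge M$ be a large integer and put $k_j=\lceil(1+9/M)k_{j-1}\rceil$. Define
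$$
\eta_j=2^{-k_j},\quad Z_j=\eta_j^M,\quad \ell_j=\eta_j^{10}Z_j,\quad s_j=\eta_j^2\ell_j,\quad \iota_j=\eta_j^3\ell_j,\quad D_j=\eta_j^{-28}Z_j^2 .
$$
Then $\eta_j/\eta_{j-1}\to0$ and
$$
\eta_{j-1}^2\le\eta_j\le\tfrac12\eta_{j-1},\qquad \eta_{j-1}^{10}\le Z_j/Z_{j-1}\le\eta_{j-1}^9,\qquad \eta_{j+m}\le Z_j^6.\tag{3.1}
$$

Let $d=6(2m+2)$. Split the coordinates into blocks
$$(x_j,y_j,\theta_j,z_j)\in\mathbb T\times\mathbb T^3\times\mathbb T\times\mathbb T.$$
Indices of variables and operators are read **modulo $2m+2$**; indices of scales, sets and functions are not. The family $(L^a)$ consists of three operators for each block:
$$
F_j=\Delta_{y_j}+\partial_{\theta_j}^2,\qquad S_j=F_j+\partial_{x_j}^2,\qquad R_j=S_j+\partial_{z_j}^2 .
$$

For $x\in\mathbb T$ write $|x|_j=\operatorname{dist}(x,\ell_j\mathbb Z)$, and put
$$I_j=\{|x|_j\le\iota_j\},\qquad J_j=\{|x|_j>s_j\}.$$
Fix an even $\phi_0\in C_0^\infty(-1,1)$ with $\int\phi_0^4=1$. Define $b_j$, and the function $P_j$ of mean zero, by
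$$
b_j(x)=(1-\eta_j)\frac{\ell_j}{\iota_j}\,\phi_0\Big(\frac{|x|_j}{\iota_j}\Big)^4,\qquad P_j''=1-\eta_j-b_j .
$$
Thus $P_j''\le1-\eta_j$, with equality off $I_j$. Moreover $|P_j|\le C\ell_j^2$ and $|P_j''|\le C\eta_j^{-3}$.

The second lemma provides one stage of the construction.

**Lemma 3.2.** *Let $k_0$ be large. For each $j\ge1$ there are $C^{1,1}$ functions $U_j(x_j,y_j,\theta_j,x_{j-1},z_{j-1})$ and $u_j(x_{j-1})$ with the following properties, where $C,c>0$ are absolute constants.*

(a) *$\|U_j\|\le CD_j$ and $\|\nabla^2U_j\|+\|u_j''\|\le C\eta_j^{-430}$.*

(b) *Almost everywhere,*
$$
F_jU_j\le1,\quad S_jU_j\le\eta_j,\quad S_{j-1}U_j\le1-\eta_{j-1},\quad R_{j-1}U_j\le1-\eta_{j-1}.\tag{3.2}
$$
*At a.e. point with $x_{j-1}\notin I_{j-1}$, at least one of these is an equality. At a.e. point with $x_j\in I_j$, the second is strict.*

(c) *Let $\overline U_j$ be the average of $U_j$ over $(y_j,\theta_j)$. For $x_j\in J_j$,*
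$$
\overline U_j=\tfrac12\eta_j\big(|x_j|_j-\tfrac12\ell_j\big)^2+u_j(x_{j-1}),\qquad |U_j-\overline U_j|\le Ce^{-c/\eta_j}.
$$

(d) *$u_j''\le1-\eta_{j-1}$ and $\int_{\mathbb T}|u_j''|\le C\eta_{j-1}$.*

### 3.2. Exact solutions on large sets

Before a block can be used again, the trace of its previous use has to be removed. By Lemma 3.2, the function $\eta_j+u_{j+1}''$ takes values in $[-C\eta_{j+1}^{-430},1]$ and has $L^1$ norm at most $C\eta_j$.

Divide $\mathbb T$ into cells of length $r_j=Z_{j+m+1}^3$. On each cell, let $h_j$ equal $1$ or $-C\eta_{j+1}^{-430}$ on one subinterval and vanish elsewhere. Choose the value and the subinterval so that $h_j$ and $\eta_j+u_{j+1}''$ have the same integral over the cell. Then $h_j\le1$, and its support $B_j$ consists of at most $1/r_j$ intervals of total length at most $C\eta_j$.

Let $\varphi_j$ be the periodic solution with mean zero of
$$\varphi_j''=h_j-\eta_j-u_{j+1}''.$$
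The right side has integral zero on every cell. Hence
$$
\|\varphi_j\|\le C\eta_{j+1}^{-430}r_j\le CZ_{j+m+1}^2.\tag{3.3}
$$

For $n\ge n_0:=2m+2$ define
$$
\Psi_n=P_n(x_n)+\sum_{n-m<j\le n}U_j+\sum_{1\le j\le n-m}\overline U_j+\sum_{1\le j<n-m}\varphi_j(x_j)-u_1(x_0).
$$
Define also
$$
N_i=\{x_{i-m}\notin J_{i-m}\}\cup\{x_{i-2m-1}\in B_{i-2m-1}\},\qquad \Omega_n=\mathbb T^d\setminus\bigcup_{i\le n}N_i,
$$
where conditions with an index below $1$ are omitted.

**Lemma 3.3.** *Almost everywhere in $\Omega_n$ we have $\mathcal H\Psi_n=1$, while the three operators of block $n-2m-1$ annihilate $\Psi_n$.*

*Proof.* By Lemma 3.2(c), on $\Omega_n$,
$$
\Psi_n=P_n(x_n)+\sum_{n-m<j\le n}U_j+\sum_{1\le j\le n-m}\Theta_j(x_j),
$$
where $\Theta_{n-m}''=\eta_{n-m}$ and $\Theta_j''=h_j$ for $j<n-m$. Moreover $h_j(x_j)=0$ on $\Omega_n$ for $j\le n-2m-1$.

The indices $n-2m-1,\dots,n$ represent each block exactly once. This proves the second assertion. It also shows that the operators of the blocks $n-2m\le j<n-m$ give values at most $1$.

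For $n-m\le j<n$ put $Y_j=U_{j+1}$, and put $Y_n=P_n(x_n)$. If $n-m<j\le n$, then
$$
F_j\Psi_n=F_jU_j,\qquad S_j\Psi_n=S_jU_j+S_jY_j,\qquad R_j\Psi_n=S_jU_j+R_jY_j .
$$
For $j=n-m$ the same formulas hold with $F_jU_j$ replaced by $0$ and $S_jU_j$ replaced by $\eta_j$. Thus $\mathcal H\Psi_n\le1$ by (3.2).

To prove equality, fix a point outside the exceptional null sets. Call $j\in[n-m,n]$ *ready* if
$$x_j\in I_j\quad\text{or}\quad \max(S_jY_j,R_jY_j)=1-\eta_j.$$
The index $n$ is ready. Let $j$ be the least ready index.

If $j=n-m$, then $x_j\in J_j$, so $x_j\notin I_j$. Readiness gives $\max(S_j\Psi_n,R_j\Psi_n)=1$.

If $j>n-m$, then $j-1$ is not ready. So $x_{j-1}\notin I_{j-1}$, and the last two inequalities in (3.2) are strict. By Lemma 3.2(b), either $F_jU_j=1$ or $S_jU_j=\eta_j$. In the first case $F_j\Psi_n=1$. In the second case $x_j\notin I_j$, and readiness again gives $\max(S_j\Psi_n,R_j\Psi_n)=1$. ∎

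Now put
$$
E_n=\{\xi:\ \operatorname{dist}(\xi,N_i)\ge3(\eta_i+\dots+\eta_n)\text{ for all }i\le n\},\qquad E=\bigcap_nE_n .
$$
These sets are closed. The open $3\eta_n$-neighbourhood of $E_n$ lies in $E_{n-1}\cap\Omega_n$.

The complement of $E$ is covered by the $6\eta_i$-neighbourhoods of the sets $N_i$. By (3.1),
$$
|\mathbb T^d\setminus E|\le C\sum_{j\ge1}\Big(\eta_j^2+\frac{\eta_{j+m}}{\ell_j}+\eta_j+\frac{\eta_{j+2m+1}}{r_j}\Big)\le C\sum_{j\ge1}\eta_j .
$$
Fix $k_0$ so large that this is less than $\varepsilon$. In the rest of this section, constants may depend on $\alpha$ and $k_0$, but not on $n$.

We have
$$\Psi_n-\Psi_{n-1}=P_n-P_{n-1}+U_n+(\overline U_{n-m}-U_{n-m})+\varphi_{n-m-1}.$$
Lemma 3.2, (3.1) and (3.3) therefore give
$$
|\Psi_n-\Psi_{n-1}|\le CD_n\ \text{ on }\Omega_n,\qquad \|\nabla^2\Psi_n\|\le C\eta_n^{-430}.\tag{3.4}
$$

### 3.3. Global solutions and passage to the limit

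*Proof of Theorem 2.1.* Choose smooth functions $0\le\zeta_n\le1$, equal to $1$ on the $\eta_n$-neighbourhood of $E_n$ and supported in its $2\eta_n$-neighbourhood, with $\|\nabla^k\zeta_n\|\le C\eta_n^{-k}$ for $k=1,2$. Put $\beta_n=\eta_n^{-4}$.

We construct $C^{1,1}$ pairs $(w_n,f_n)$ with $\mathcal Hw_n=f_n$, starting from $w_{n_0}=f_{n_0}=0$. Given the previous pair, set
$$
\hat w=w_{n-1}+\zeta_n(\Psi_n-w_{n-1}),\qquad \hat f=f_{n-1}+\zeta_n(1-f_{n-1}).
$$
Using (F1) and (2.1), define $w_n$ and $f_n$ by
$$
\mathcal Hw_n=\hat f+\beta_n(w_n-\hat w)=:f_n.\tag{3.5}
$$

*Step 1: uniform estimates.* Let $\gamma_n=\sup_{E_n}(|w_n-\Psi_n|+|f_n-1|)$. Comparison with $w_{n-1}$, together with (3.4), gives
$$
\|w_n-w_{n-1}\|\le\|\hat w-w_{n-1}\|+\beta_n^{-1}\|\hat f-f_{n-1}\|\le C(D_n+\gamma_{n-1}).
$$

Let $\xi^0\in E_n$. On the ball of radius $\eta_n$ about $\xi^0$ we have $\hat w=\Psi_n$ and $\hat f=1$. By Lemma 3.3 and (F2), both $w_n$ and $\Psi_n$ solve
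$$\mathcal Hv=1+\beta_n(v-\Psi_n)$$
in this ball. They differ there by at most $C(D_n+\gamma_{n-1})$.

The function $\mathcal B(\xi)=\sum_i\cosh\big(\sqrt{\beta_n}\,(\xi_i-\xi_i^0)\big)$ satisfies $0\le L^a\mathcal B\le\beta_n\mathcal B$. It is at least $\frac12e^{c/\eta_n}$ on the boundary of the ball. Comparing $w_n$ with $\Psi_n$ plus or minus a multiple of $\mathcal B$, and then using (3.5), we obtain
$$
\gamma_n\le C\beta_ne^{-c/\eta_n}(D_n+\gamma_{n-1}).
$$
It follows that $\gamma_n\le Ce^{-c/(2\eta_n)}\le CD_{n+1}$. Consequently
$$
\|w_n-w_{n-1}\|+\beta_n^{-1}\|f_n-f_{n-1}\|\le CD_n.\tag{3.6}
$$
In particular, the $f_n$ are uniformly bounded.

*Step 2: second derivatives.* Put $\Lambda_n=\|\nabla^2w_n\|+\beta_n^{-1}\|\nabla^2f_n\|$. Let $v$ be either $\Psi_n-w_{n-1}$ or $1-f_{n-1}$. On the $3\eta_n$-neighbourhood of $E_n$ we have $|v|\le CD_n\le C\eta_n^2$. Interpolation on balls of radius $\eta_n$ gives
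$$\|\nabla^2(\zeta_nv)\|\le C(1+\|\nabla^2v\|).$$
Hence (2.1), (3.4) and (3.5) yield $\Lambda_n\le C(\Lambda_{n-1}+\eta_n^{-430})$. Since $\eta_n/\eta_{n-1}\to0$, we conclude that $\Lambda_n\le C\eta_n^{-430}$.

Interpolating this bound with (3.6), we find
$$
\|w_n-w_{n-1}\|_{C^{1,\alpha}}+\|f_n-f_{n-1}\|_{C^{1,\alpha}}
\le C\beta_nD_n^{\frac{1-\alpha}2}\eta_n^{-430\frac{1+\alpha}2}
\le C\eta_n^{M(1-\alpha)-434}\le C\eta_n .
$$
Thus $w_n\to w$ and $f_n\to f$ in $C^{1,\alpha}$. Stability of viscosity solutions proves assertion 1, and $\gamma_n\to0$ proves assertion 2.

*Step 3: the measures $L^aw$.* By (F3), $f-L^aw$ is a nonnegative measure. By Step 1,
$$|w-\Psi_n|\le CD_{n+1}\quad\text{on }E_n,$$
and $E_n\subset\Omega_n$ contains the $\eta_{n+1}$-neighbourhood of $E$.

Fix $a$. Let $n\to\infty$ through those integers for which $L^a$ belongs to block $n-2m-1$. For these $n$, Lemma 3.3 gives $L^a\Psi_n=0$ in $\Omega_n$. If $\varrho_r$ denotes a standard mollifier of radius $r$, then
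$$
\sup_E|(L^aw)*\varrho_{\eta_{n+1}}|=\sup_E|(w-\Psi_n)*L^a\varrho_{\eta_{n+1}}|\le CD_{n+1}\eta_{n+1}^{-2}\longrightarrow0 .
$$
The mollifications of a finite signed measure converge a.e. to the density of its absolutely continuous part. This proves assertion 3. ∎

## 4. Application: a large set avoided by optimal trajectories

Consider the control problem of Corollary 2.2, and write $\mathcal J(t,x;a_\cdot)$ for the expected cost. Let $E_0$ be the set of points of $E$ at which $(f-L^aw)*\varrho_r\to1$ as $r\to0$ for every $a$. This is a Borel set, and $|E_0|=|E|>1-\varepsilon$.

**Proposition 4.1.** *For every $(t,x)$ and every control,*
$$
\mathbb E\int_t^T\mathbf 1_{E_0}(X_s)\,ds\le\mathcal J(t,x;a_\cdot)-V(t,x).
$$
*In particular, an optimal trajectory spends no time in $E_0$, even if it starts there. Moreover, lowering the running cost on $E_0$ from $1$ to $0$ does not change the value function at any point.*

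*Proof.* Write $w^r=w*\varrho_r$ and $f^r=f*\varrho_r$. Itô's formula gives
$$
\mathbb E\Big[\int_t^Tf^r(X_s)\,ds-w^r(X_T)\Big]+w^r(x)=\mathbb E\int_t^T(f^r-L^{a_s}w^r)(X_s)\,ds .
$$
The left side tends to $\mathcal J-V$. The integrand on the right is nonnegative and tends to $1$ whenever $X_s\in E_0$. Fatou's lemma gives the inequality.

The inequality says that the value for the running cost $f-\mathbf 1_{E_0}$ is at least $V$. The reverse bound is immediate. ∎

## 5. Proof of Lemma 3.1

Each $L^a$ is the Laplacian in some of the coordinates. For continuous $U$, the inequality $L^aU\le c^a$ means that $U$ minus a fixed quadratic is superharmonic on every slice in those coordinates.

Consequently admissibility is a local property. It is preserved by translations, addition of constants, convex combinations, finite minima and uniform limits.

Let $U$ be the infimum of all admissible majorants of $\Phi$; a large constant is one such majorant. If $v$ is an admissible majorant, so is $v(\cdot+h)+\|\nabla\Phi\||h|$. Hence $U$ is Lipschitz. By compactness, $U$ is a uniform limit of finite minima of admissible majorants. It is therefore admissible.

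(i) The function
$$\tfrac12\big(U(\cdot+h)+U(\cdot-h)\big)+\tfrac12\|\nabla^2\Phi\||h|^2$$
is an admissible majorant, so it is at least $U$. Thus $\nabla^2U\ge-\|\nabla^2\Phi\|I$. The inequalities $L^aU\le1$ then bound all diagonal entries of $\nabla^2U$ from above. This proves (i).

(ii) On $\{U=\Phi\}$ the Hessians agree a.e. Suppose that $U$ has a second order Taylor polynomial $p$ at $\xi^0$, that $U(\xi^0)>\Phi(\xi^0)$, and that $L^ap<c^a$ for all $a$. Choose first $\kappa>0$ and then $r>0$ small. The polynomial
$$p+\kappa(|\xi-\xi^0|^2-r^2/2)$$
satisfies all the inequalities and exceeds $\Phi$ on the ball of radius $r$ about $\xi^0$. It exceeds $U$ near the boundary of the ball and is below $U$ at the centre. Taking its minimum with $U$ in the ball contradicts the minimality of $U$.

(iii) Let $M_h$ denote the average of the translations by $\pm h$ in the coordinate $x$, and put $\kappa=h^2/(2\tau)$. Taylor's formula and the continuity of $\Phi-G$ give
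$$M_h\Phi-\Phi\ge\kappa(\Phi-G)-o(\kappa),$$
uniformly as $h\to0$. Hence $(M_hU+\kappa G)/(1+\kappa)$, increased by a constant of size $o(\kappa)$, is an admissible majorant of $\Phi$. It is therefore at least $U$, which gives
$$
U-\kappa^{-1}(M_hU-U)\le G+o(1).
$$
Letting $h\to0$ proves (iii). ∎

## 6. Proof of Lemma 3.2

We omit the index $j$ and write a subscript "$-$" for $j-1$. In particular, $|x|$ means $\operatorname{dist}(x,\ell\mathbb Z)$. All constants in this section are absolute, and $\eta,\eta_-$ are sufficiently small. All periods are negative powers of $2$, so the functions we construct are defined on $\mathbb T^d$.

**Step 1: a solution in $(x,z)$ whose $z$-average is nearly flat.** This step applies to every index $j\ge0$. Put
$$c_0=1-\eta,\qquad \tau=\eta^{16}\ell^2.$$
We work with periods $(\ell,Z)$ in $(x,z)$. Here a function $v$ is admissible if
$$
v_{xx}\le c_0,\qquad v_{xx}+v_{zz}\le c_0 .
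$$

Choose a smooth function $0\le\psi(z)\le1-\eta$ that equals $1-\eta$ outside one interval of length $\eta Z$ in each period. Let it vanish on the middle third of that interval, with $|\psi''|\le C(\eta Z)^{-2}$. Thus $\ell^2|\psi''|\le C\eta^{18}$.

Choose a smooth $0\le\psi_1\le C/\eta$, supported in the middle third and having the same mean as $c_0\psi$. Let $p$ be the periodic solution with mean zero of $p''=c_0\psi-\psi_1$. Define
$$
K_0=p(z)+(1-\psi(z)+\eta^{17})P(x).
$$
Let $x\notin I$. Where $\psi=0$, we have $(K_0)_{xx}\ge c_0$. Elsewhere $\psi_1=0$, and
$$(K_0)_{xx}+(K_0)_{zz}=c_0+c_0\eta^{17}-\psi''P\ge c_0.$$

Let $K$ be the least admissible majorant of $K_0$. By Lemma 3.1(ii),
$$
\max(K_{xx},\,K_{xx}+K_{zz})=c_0\quad\text{a.e. on }\{x\notin I\}.\tag{6.1}
$$

Next put $\widetilde P=P-\tau P''$, so that $|\widetilde P|\le C\ell^2$. Since $b$ is a rescaled fourth power, $b''\le C(\ell/\iota)^{1/2}\iota^{-2}\sqrt b$. Therefore
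$$
\widetilde P''=c_0-b+\tau b''\le c_0-\tfrac12b+C\tau^2\ell\iota^{-5}=c_0-\tfrac12b+C\eta^{17}.
$$
Set
$$
G=p+(1-\psi)\widetilde P-C_1\eta^{17}P+C_2\eta^{17}\ell^2 .
$$
Recall that $1-\psi\ge\eta$. If $C_1$ is a large constant and $\eta$ is small, then
$$G_{xx}\le(1-\psi)c_0-\eta^{17},\qquad G_{zz}\le c_0\psi+C\eta^{18}.$$
Thus $G$ is admissible. If $C_2$ is large, then $K_0-\tau(K_0)_{xx}\le G$. Lemma 3.1(iii) gives
$$
K-\tau K_{xx}\le G\quad\text{a.e.}\tag{6.2}
$$

For these functions, a bar denotes the average over $z$. We have $K\ge K_0$ and $-P''\le b$, and the mean of $1-\psi$ is at most $2\eta$. Hence
$$
\overline G-\overline K\le C\eta\tau(1+b).\tag{6.3}
$$
Finally, $K$ and $G$ are bounded by $CZ^2$, and their Hessians are bounded by $C\eta^{-3}$.

From now on **$K$ and $G$ denote the functions of index $j-1$**, with variables $(x_-,z_-)$. By (3.1),
$$
Z_-\le\eta^{-10}Z,\qquad \ell^2\le\eta_-\tau_- .\tag{6.4}
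$$

**Step 2: the wells.** Introduce the lengths
$$
\lambda=\eta^{40}Z,\qquad \rho=\eta^{148}Z,\qquad \delta=\eta\rho,\qquad \delta_1=\eta^{200}Z,
$$
and the numbers
$$
\kappa=\eta^{-14}Z^{-1},\qquad \vartheta=\kappa^2\lambda^2=\eta^{52},\qquad e_*=\eta^4\ell^2 .
$$
They satisfy
$$
D=\lambda^3/\rho,\qquad e_*=\vartheta D=\delta_1D/\rho=\eta\ell\iota=s^2.\tag{6.5}
$$
We work with periods $(\ell,\lambda,\delta,\ell_-,Z_-)$ in $(x,y,\theta,x_-,z_-)$. Admissibility now means the four inequalities (3.2).

Write $r=\operatorname{dist}(y,\lambda\mathbb Z^3)$. Let $\nu$ be the periodic measure that, in each cell, spreads mass $\frac12$ uniformly over the ball $\{r\le\rho\}$ and mass $\frac12$ uniformly over its boundary. Let $H(y)$ be the periodic solution of
$$
\Delta H=1-\lambda^3\nu,\qquad\min H=\lambda^2 .
$$
On a cell centred at a lattice point, $H$ equals $\lambda^3$ times the Newtonian potential of that cell's measure, plus a function of size $O(\lambda^2)$ with gradient $O(\lambda)$. Hence
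$$H\le CD,\qquad |\nabla H|\le CD/\rho,$$
and the mean of $H^2$ is at most $C\lambda^4$.

Let $H_1$ be the periodic function with mean zero whose Laplacian is $H$ minus its mean. The Green function in three dimensions is square integrable, so $|H_1|\le C\lambda^4$. It follows that
$$(\Delta+\kappa^2)(H-\kappa^2H_1)\le1+C\vartheta-\lambda^3\nu.$$
For a suitable constant $C_3$, the function $\widetilde H=(1-C_3\vartheta)(H-\kappa^2H_1)$ therefore satisfies
$$
\widetilde H\ge0,\qquad|\widetilde H-H|\le Ce_*,\qquad(\Delta+\kappa^2)\widetilde H\le1-\vartheta-\tfrac12\lambda^3\nu .\tag{6.6}
$$

Choose a smooth even function $\chi(x)\in[\eta^2,1]$, equal to $1$ for $|x|\le s$ and to $\eta^2$ for $|x|\ge2s$, with $|\chi''|\le Cs^{-2}$. Then $|\chi''|\le\kappa^2\chi$, and the mean of $\chi$ is at most $5\eta^2$.

Let $Q$ be the periodic function with $Q(0)=Q(\ell)=0$ and $Q''=\eta-\chi$ on $(0,\ell)$. It is even, and $Q'(0+)\le-\frac12(\eta-5\eta^2)\ell$. Thus its corner at $0$ is concave, and
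$$
Q''\le\eta-\chi\ \text{ in distributions},\qquad|Q|\le2\eta\ell|x|,\qquad Q(\pm s)\le-\frac{e_*}{4\eta}.\tag{6.7}
$$
Put $A(x,y)=\chi(x)\widetilde H(y)+Q(x)$.

**Step 3: randomizing the phase.** For $\Gamma\in\{K,G\}$ put
$$\Gamma^\sharp=\Gamma(x_-,\,z_-+Z_-\theta/\delta).$$
For fixed $(x_-,z_-)$, let $\Gamma^*(t,\theta)$ be the bounded harmonic extension of $\Gamma^\sharp-\overline\Gamma$ to the half-plane $t>0$. Put $N=\eta^{-23}Z^2$. Step 1, (6.4) and Fourier expansion in $\theta$ give
$$
\delta^2|\partial_\theta^2\Gamma^\sharp|\le CN,\qquad|\Gamma^*|+\delta|\partial_t\Gamma^*|\le CNe^{-t/\delta}.
$$
Take a cutoff $0\le\zeta(r)\le1$ at scale $\rho$, equal to $1$ for $r\le3\rho/2$ and to $0$ for $r\ge2\rho$. Define
$$
\mathcal T\Gamma=\begin{cases}\Gamma^\sharp,&r\le\rho,\\[2pt]
\overline\Gamma+\zeta(r)\dfrac\rho r\,\Gamma^*(r-\rho,\theta),&r\ge\rho .\end{cases}
$$

For each $(y,\theta)$, the function $\mathcal T\Gamma$ is an average of $z_-$-translates of $\Gamma$ with respect to a probability measure. It therefore satisfies the last two inequalities in (3.2). Its average over $\theta$ is $\overline\Gamma$. Also $|\mathcal T\Gamma|\le D$ and $|\nabla_y\mathcal T\Gamma|\le D/\rho$.

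The function $r^{-1}\Gamma^*(r-\rho,\theta)$ is annihilated by $F=\Delta_y+\partial_\theta^2$ for $r>\rho$. Consequently $F\mathcal T\Gamma$ consists of three parts:

- a density bounded by $CN\delta^{-2}$ in $\{r<\rho\}$;
- a surface density bounded by $CN\delta^{-1}$ on $\{r=\rho\}$;
- a cutoff error bounded by $CN\delta^{-2}e^{-1/(2\eta)}=C\eta^{-321}e^{-1/(2\eta)}$.

The first two parts are bounded by $CN\eta^{-2}\rho\,\nu=C\eta^3\lambda^3\nu$. Thus, as measures,
$$
|F\mathcal T\Gamma|\le\eta^2\big(\vartheta+\tfrac12\lambda^3\nu\big).\tag{6.8}
$$
Since $\chi\ge\eta^2$, (6.6)–(6.8) imply
$$F(A+\mathcal T\Gamma)\le\chi\le1,\qquad S(A+\mathcal T\Gamma)\le\chi+Q''\le\eta.$$
Hence $A+\mathcal TK$ and $A+\mathcal TG$ are admissible.

**Step 4: definition of $U$.** Choose a smooth even $\ell$-periodic function $\phi_1(x)$ such that
$$
\phi_1=-\tfrac12|x|^2\ \text{ on }I,\qquad\phi_1\le-\tfrac12|x|^2\ \text{ everywhere},\qquad\phi_1=-D/\eta\ \text{ for }|x|\ge2\iota .
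$$
By mollifying $H$ at scale $\delta_1$ and subtracting a cutoff, choose a smooth function $\phi_2(y)$ such that
$$
\phi_2\le H+Ce_*,\qquad\phi_2\ge H-Ce_*\ \text{ for }r\le\rho,\qquad\phi_2\le-D/\eta\ \text{ for }r\ge\rho+\delta_1 .
$$
Both can be chosen with Hessians bounded by $CD\eta^{-1}\delta_1^{-2}=C\eta^{-429}$. Also $\|\nabla^2K^\sharp\|\le C\eta^{-321}$.

Let $U$ be the least admissible majorant of
$$\Phi=\phi_1(x)+\phi_2(y)+K^\sharp .$$
Lemma 3.1(i) gives the Hessian bound for $U$ in (a). Lemma 3.1(ii) and (6.1) show that one of the inequalities (3.2) is an equality at a.e. point with $x_-\notin I_-$.

We claim that, for $\Gamma=K$ and $\Gamma=G$,
$$\phi_1+\phi_2+\Gamma^\sharp\le A+\mathcal T\Gamma+Ce_*.$$
Suppose first that $|x|\le2\iota$ and $r\le\rho+\delta_1$. Then $\chi=1$, while $|Q|\le Ce_*$ and $|\mathcal T\Gamma-\Gamma^\sharp|\le Ce_*$ by (6.5). So the claim follows from (6.6). At all other points the left side is at most $-D/\eta+CD$, and the right side is at least $-CD$. This proves the claim.

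The minimality of $U$, (6.2) and Lemma 3.1(iii) now give
$$
U\le A+\mathcal TK+Ce_*,\qquad U-\tau_-U_{x_-x_-}\le A+\mathcal TG+Ce_* .\tag{6.9}
$$

**Step 5: the region $x\in I$.** By periodicity it suffices to work near $x=0$. Fix $x^0\in[-\iota,\iota]$, and regard
$$v=U(x^0,\cdot)+\tfrac12(x^0)^2$$
as a function of the remaining variables. It satisfies the first, third and fourth inequalities in (3.2), and $v\ge\phi_2+K^\sharp$.

In particular, $v\ge(1+\vartheta)H+\mathcal TK-Ce_*$ on $\{r\le\rho\}$. On $\{r>\rho\}$, (6.8) gives
$$F\big((1+\vartheta)H+\mathcal TK\big)\ge1\ge Fv.$$
By the minimum principle in $(y,\theta)$,
$$
v\ge H+\mathcal TK-Ce_*\quad\text{everywhere}.\tag{6.10}
$$
Combining (6.6), (6.7), (6.9) and (6.10), we obtain
$$
U(\pm s,\cdot)\le v-\frac{e_*}{4\eta}+Ce_*<v-\tfrac12s^2 .
$$

On $-s\le x\le s$, the function $v-\frac12x^2$ majorizes $\Phi$. It satisfies all four inequalities (3.2), because $S(v-\frac12x^2)=Fv-1\le0$. By the last display, replacing $U$ by $\min(U,v-\frac12x^2)$ in this region gives another admissible majorant. Hence
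$$
U(x,\cdot)+\tfrac12x^2\le U(x^0,\cdot)+\tfrac12(x^0)^2\qquad(-s\le x\le s).
$$
When $x\in[-\iota,\iota]$, we may interchange $x$ and $x^0$, so equality holds. Thus $U_{xx}=-1$ a.e. on $\{x\in I\}$, and there $SU\le0<\eta$. This completes the proof of (b).

By (6.10), $U(0,\cdot)\ge-CD$. The inequality $SU\le\eta$ and the minimum principle on $0<x<\ell$ then give $U\ge-CD$ everywhere. Together with (6.9), this yields $\|U\|\le CD$.

**Step 6: the region $|x|>2\iota$.** For each $(x_-,z_-)$, replace $U$ in this region by the solution of $S\widehat U=\eta$ with the same boundary values. Leave $U$ unchanged elsewhere. This is the usual Poisson modification, so $\widehat U$ is continuous, $\widehat U\le U$, and $S\widehat U\le\eta$ globally.

Each modified slice $\widehat U(x,\cdot)$ is a constant plus an average of $(y,\theta)$-translates of the two boundary slices of $U$. Hence $\widehat U$ also satisfies the other three inequalities in (3.2). In the modified region,
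$$\widehat U\ge-CD>-D/\eta+CD\ge\Phi.$$
By minimality $\widehat U=U$. That is, $SU=\eta$ for $|x|>2\iota$.

The obstacle $\Phi$ is even in $x$ and invariant under the translations
$$(\theta,z_-)\mapsto(\theta+\delta h,\ z_--Z_-h),\qquad h\in\mathbb R.$$
The same is therefore true of $U$. So its average $\overline U$ over $(y,\theta)$ is even in $x$ and independent of $z_-$. Since $\overline U_{xx}=\eta$ for $|x|>2\iota$, we have there
$$
\overline U=\tfrac12\eta\big(|x|-\tfrac12\ell\big)^2+u(x_-),\qquad u:=\overline U(\tfrac12\ell,\cdot).
$$

In the same region $U-\overline U$ is harmonic in $(x,y,\theta)$. It has mean zero in $(y,\theta)$, and its periods in these variables are at most $\lambda$. Fourier expansion gives
$$|U-\overline U|\le CDe^{-cs/\lambda}\le Ce^{-c/\eta}\qquad\text{for }|x|>s.$$
This proves (c). The definition of $u$ also gives $\|u''\|\le\|\nabla^2U\|$ and $u''\le1-\eta_-$, which completes (a).

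**Step 7: the estimate of $u''$.** Averaging (6.10) with $x^0=0$ gives $\overline U(0,\cdot)\ge\overline K-Ce_*$. Since $\overline U_{xx}\le\eta$, it follows that
$$u\ge\overline K-C\ell^2 .$$

Next average the second inequality in (6.9) over $(y,\theta)$ and over $x\in J$. The corresponding average of $A$ is at most $C\ell^2$, so
$$u-\tau_-u''\le\overline G+C\ell^2 .$$

Subtracting these two estimates and using (6.3) and (6.4), we find
$$
-u''\le\frac{\overline G-\overline K+C\ell^2}{\tau_-}\le C\eta_-(1+b_-).
$$
The mean of $b_-$ is less than $1$, and the mean of $u''$ is zero. Therefore
$$\int_{\mathbb T}|u''|=2\int_{\mathbb T}\max(-u'',0)\le C\eta_-.$$
This proves (d) and completes the proof of Lemma 3.2. ∎
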